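\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\lee}{\leqslant}
\newcommand{\gee}{\geqslant}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{Gr}

\begin{document}
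\title[Injectivity via holomorphic forms on strata]{Injectivity for variations of Hodge structure via holomorphic forms on strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Wu's injectivity theorem for the Deligne lattices of a real variation of Hodge structure. It uses no Hodge modules and no degeneration of spectral sequences. The cohomology in question is dual to a finite-dimensional complex of holomorphic forms on the strata of the boundary, and injectivity follows from Stokes' formula. The proof is valid on compact K\"ahler manifolds.
\end{abstract}
\maketitle

\section{Introduction and Main Theorems}
The injectivity theorem of Esnault and Viehweg \cite[\S5]{EV} was extended by Wu \cite{Wu17,Wu22} to coefficients in a degenerating variation of Hodge structure (VHS). Wu's proof rests on the strictness of direct images of mixed Hodge modules \cite{Sai90}. Shentu and Zhao \cite{SZ21,SZ22} later obtained vanishing and Koll\'ar-type injectivity by $L^2$ methods, for sheaves of square-integrable sections. Wu's theorem also covers log canonical lattices, whose sections need not be square-integrable, and we know of no earlier proof of it in this generality that avoids mixed Hodge modules.

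The proof given here comes from the following observation:
{\bf a closed holomorphic form with values in the top Hodge piece of a graded limit has a canonical monodromy-invariant lift, and these lifts are stable under differentiation and under restriction to smaller strata.}

\subsection{Main results}
Let $X$ be a complex manifold of dimension $n$, let $D=\sum D_i$ be a simple normal crossing divisor, and let $V$ be a polarizable real VHS on $X\setminus D$. Denote by $(\cV,\nabla)$ its flat bundle and by $S$ the smallest nonzero term of its Hodge filtration. A \emph{Deligne lattice} is a logarithmic extension of $\cV$ whose \emph{exponents}, the eigenvalues of $\Res_{D_i}\nabla$, lie in prescribed half-open intervals of length one. For an $\R$-divisor $B=\sum b_iD_i$, the intervals $(b_i-1,b_i]$ give $\cV^{\lee B}$ and the intervals $[b_i,b_i+1)$ give $\cV^{\gee B}$. The sections of these lattices that lie in $S$ over $X\setminus D$ form the sheaves $S^{\lee B}$ and $S^{\gee B}$.

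\begin{de}\label{def:jump}
The jumping divisors of $V$ are
\[D_l=\sup\{B\mid \cV^{\lee B}=\cV^{\lee0}\},\qquad D_u=\inf\{B\mid \cV^{\gee B}=\cV^{\gee0}\}.\]
Their coefficients along $D_i$ are the least exponent in $(0,1]$ and the greatest exponent in $[-1,0)$, respectively.
\end{de}

The following is the main theorem of \cite{Wu22}, where $X$ is assumed projective.

\begin{thm}\label{thm:main}
Let $X$ be compact K\"ahler. Let $\cL$ be a line bundle with $\cL^\ell\simeq\cO_X(D')$, where $\ell\ge1$ and $D'$ is an effective divisor supported on $D$.
\begin{enumerate}
\item If $\frac1\ell D'\le D_l$ and $E$ is an effective divisor supported on $\supp D'$, then
\[H^q(X,S^{\lee0}\otimes\omega_X\otimes\cL)\to H^q(X,S^{\lee0}\otimes\omega_X\otimes\cL(E))\]
is injective for all $q$.
\item If every coefficient of $\frac1\ell D'+D_u$ is negative and $E$ is an effective divisor supported on $D$, then
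\[H^q(X,S^{\gee-D}\otimes\omega_X\otimes\cL^{-1})\to H^q(X,S^{\gee-D}\otimes\omega_X\otimes\cL^{-1}(E))\]
is injective for all $q$.
\end{enumerate}
\end{thm}

\begin{rmk}
The 2018 version of \cite{Wu22} interchanges the two lattices in Definition \ref{def:jump}, although it records the values $D_l=-D_u=D$ that our definition gives for the trivial VHS. Read literally, it defines the least exponent in $[0,1)$ and the greatest in $(-1,0]$. This makes both hypotheses more restrictive, so Theorem \ref{thm:main} covers either reading.
\end{rmk}

Both parts come from one statement. For a set $J$ of components of $D$, let $\cV^J$ be the lattice with exponents in $[-1,0)$ along $D_j$ for $j\in J$, and in $(-1,0]$ along the other components. Let $S^J\subset\cV^J$ be the corresponding extension of $S$.

\begin{thm}\label{thm:J}
Let $X$ be compact K\"ahler and let $E$ be an effective divisor supported on $\bigcup_{j\in J}D_j$. Then $H^q(X,\omega_X\otimes S^J)\to H^q(X,\omega_X\otimes S^J(E))$ is injective for all $q$.
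\end{thm}

\subsection{What is simplified?}
The original proof extends the Hodge filtration by the theory of tame harmonic bundles. It then identifies certain filtered $\mathcal D$-modules with real mixed Hodge modules, compares their de Rham complexes with logarithmic ones, and applies Saito's direct image theorem. We need none of these steps. We also avoid the comparison of $L^2$ cohomology with intersection cohomology, and we put no Hodge structure on any cohomology group. Apart from standard complex analysis and curvature properties of Hodge bundles, we quote only the classical finite-dimensional results on nilpotent orbits in Theorem \ref{thm:orbit}, which are themselves among the inputs of Saito's theory.

Several ingredients are borrowed. Twisting by a unitary line bundle and raising the order of poles are the devices of \cite{EV}, and the filtration by residues goes back to Deligne \cite{Del71}. Proposition \ref{prop:harm} combines the harmonic theory of \cite{Eno93,Tak95,DPS01} with the $L^2$ resolution of \cite{SZ21}. For line bundle coefficients, harmonic forms on log canonical strata are used in \cite{Mat16,CP23,CCM23,QSZ26}; the harmonic residues of \cite{CCM23} are the closest in spirit to our argument. Our contribution is the complex of \S\ref{sec:complex}, which accounts for the monodromy of a degenerating VHS, and its use in \S\ref{sec:proofs}.

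\subsection{Structure}
In \S2 we construct the complex and prove a duality on each stratum. The main theorems are proved in \S3. In \S4 we recover Wu's vanishing for $\R$-divisors.

\section{Variations of Hodge structure in the normal crossing case}
We index the Hodge filtration $F$ decreasingly. After a Tate twist, $F^1=0$ and $S=F^0$. Let $w$ be the weight. We write the polarization as a flat Hermitian form $Q$, so that the Hodge metric $h$ is $(-1)^pQ$ in type $(p,w-p)$. On forms we set $Q(a\otimes f,b\otimes g)=Q(f,g)\,a\wedge\bar b$.

\subsection{Deligne lattices and adapted frames}
Take a small polydisk centred at $x\in X$ with $D=(z_1\cdots z_r=0)$. Put
\[t_i=-\log|z_i|^2,\qquad \tau=t_1\cdots t_r,\qquad \psi=|z|^2-\log\tau,\qquad \omega_P=\ii\,\partial\db\psi.\]
We use three standard facts \cite[Cor.~3.17, proof of Lem.~4.5, Lem.~7.18]{Sch73}. The Higgs field $\theta$ is bounded with respect to $h$ and the Poincar\'e metric $\omega_P$. The eigenvalues of the local monodromies $T_i$ have modulus one. The curvature of $\gr_F\cV$ is $-(\theta\theta^*+\theta^*\theta)$; in particular $S$ is Nakano semipositive.

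The space of multivalued flat sections decomposes as $H=\bigoplus H_\alpha$, with $\alpha\in(\R/\Z)^r$, where $T_i=e^{2\pi\ii(N_i-\alpha_i)}$ on $H_\alpha$. The $N_i$ are commuting nilpotent operators, self-adjoint for the form $Q_H$ induced on $H$. We represent the section $e^{-\sum N_i\log z_i}f$ of $\cV$ by the $H$-valued function $f$. Then
\begin{equation}\label{eq:local}
\nabla=d-\sum N_i\frac{dz_i}{z_i},\qquad Q(f,g)=Q_H\big(e^{\sum t_iN_i}f,g\big).
\end{equation}
A Deligne lattice consists of the sums $\sum z^\alpha g_\alpha$, with $g_\alpha$ holomorphic and $H_\alpha$-valued and with $\alpha$ represented in the prescribed intervals. On a sector, the $\omega_P$-distance to a base point is $O(1+\log\tau)$. Since the logarithm of the norm of a flat section has gradient $O(|\theta|)$, a fixed norm on $H$ satisfies
\begin{equation}\label{eq:norm}
C^{-1}\tau^{-C}|f|\le|f|_h\le C\tau^C|f|.
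\end{equation}

Let $\cR$ be the ring of finite sums $\sum z^\beta g_\beta$ with $\beta\in\R_{\ge0}^r$ and $g_\beta$ holomorphic near $x$. A multivalued function or section is \emph{homogeneous} if continuation around each $D_i$ multiplies it by a constant of modulus one.

\begin{de}
An \emph{adapted frame} of a subbundle of $\cV$ is a frame consisting of homogeneous sections $s_a\in\cR\otimes H$ whose values $s_a(x)$ are linearly independent.
\end{de}

An adapted frame can be completed by constant vectors to a homogeneous $\cR$-basis of $\cR\otimes H$, because a homogeneous determinant that is nonzero at $x$ is a holomorphic unit. Hence the intersection of the subbundle with any Deligne lattice is free. It has the basis $z^{\alpha(a)}s_a$, where $s_a(x)\in H_{\alpha(a)}$ and $\alpha(a)$ is taken in the prescribed intervals.

The next lemma is the extension part of the nilpotent orbit theorem; for arbitrary monodromy see \cite{SS22,Den23}. We include a short proof. An argument of the same kind, through Pl\"ucker coordinates, appears in \cite{Pos26}.

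\begin{lemma}\label{lem:frame}
Each $F^p$ has an adapted frame near $x$.
\end{lemma}
\begin{proof}
The curvature form $\Theta$ of $\det F^p$ satisfies $-C\omega_P\le\Theta\le C\omega_P$. A closed positive current of locally finite mass extends by zero across a divisor to a closed current \cite{Sko82}. Applying this to $\Theta+C\omega_P$, we can write $\Theta=\ii\,\partial\db\varphi$ on the polydisk. The functions $C\psi\pm\varphi$ are plurisubharmonic, hence locally bounded above, so $\varphi=O(1+\log\tau)$. The metric $he^\varphi$ on $\det F^p$ is flat. Thus $\det F^p$ has a homogeneous holomorphic generator $e$ with $|e|_h^2=e^{-\varphi}$.

Choose a basis of $H$ compatible with the $H_\alpha$. The Pl\"ucker coordinates of $e$ are homogeneous, and are $O(\tau^{C})$ by \eqref{eq:norm}. So they have the form $z^\beta g$ with $\beta\in[0,1)^r$ and $g$ holomorphic. They do not all vanish at $x$, since $|e|\ge C^{-1}\tau^{-C}$. One of them is therefore a unit. This exhibits $F^p$ as a graph, with entries in $\cR$, over a coordinate subspace, and the standard frame of the graph is adapted.
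\end{proof}

\begin{lemma}[cf.\ \cite{SZ22}]\label{lem:L2}
A holomorphic section $s$ of $S$ belongs to $S^{\lee B}$ if and only if $|s|_h^2\prod|z_i|^{-2b_i}$ is locally integrable. In that case this function is locally $L^{1+\epsilon}$, for some $\epsilon>0$ independent of $s$.
\end{lemma}
\begin{proof}
For sections of $S^{\lee B}$, integrability follows from \eqref{eq:norm}. Conversely, let $s_a^*$ be the frame of $S^*$ dual to an adapted frame of $S$. As $S$ is semipositive, $\log|s_a^*|$ is plurisubharmonic. It is $O(1+\log\tau)$, so the maximum principle for $\log|s_a^*|+\epsilon\sum_{i\le r}\log|z_i|$, with $\epsilon\to0$, shows that it is bounded above. Writing $s=\sum g_az^{\alpha(a)}s_a$ with $\alpha_i(a)\in(b_i-1,b_i]$, we get $|g_a|\le C|s|_h\prod|z_i|^{-b_i}$. So each $g_a$ is $L^2$ and extends holomorphically.
\end{proof}

\subsection{Limit mixed Hodge structures}
Let $W(N)$ denote the weight filtration of a nilpotent operator $N$, centred at $0$.

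\begin{thm}[Schmid, Cattani--Kaplan]\label{thm:orbit}
Let $F$ lie in the compact dual of a period domain of polarized real Hodge structures of weight $w$ on $H$. Let $\ii N_1,\dots,\ii N_r$ be commuting real nilpotent infinitesimal isometries with $N_iF^p\subset F^{p-1}$. Suppose that for each $N=\sum a_iN_i$ with all $a_i>0$, the filtration $e^{tN}F$ is in the period domain for $t\gg0$.
\begin{enumerate}
\item The filtrations $W(N)$ and $F$ form a mixed Hodge structure, with $\gr_m$ of weight $w+m$. For $m\ge0$, the form $Q_H(\cdot,N^m\cdot)$ polarizes the primitive part of $\gr_m$. A vector lies in $W_k(N)$ if and only if its squared Hodge norm at $e^{tN}F$ is $O(t^k)$.
\item Suppose that $M=W(N)$ is independent of the $a_i>0$. Then for $I\subset\{1,\dots,r\}$ and $W=W(\sum_{i\in I}N_i)$, the filtration $M$ induces on $\gr^W_k$ the weight filtration of $\sum_{j\notin I}N_j$ centred at $k$.
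\end{enumerate}
\end{thm}

Part (1) is \cite[Thms.~6.6 and 6.16]{Sch73} for a nilpotent orbit. In (2), the data form a nilpotent orbit in $r$ variables by \cite[(4.66)]{CKS86} (see also \cite[Thm.~2.3]{CK89}), and the conclusion is \cite[Thm.~3.3]{CK82}.

By Lemma \ref{lem:frame}, the Hodge filtration $F_z$, written in the trivialization \eqref{eq:local}, has a limit $F_x$ compatible with the $H_\alpha$.

\begin{lemma}\label{lem:limit}
The filtration $F_x$ and the $N_i$ satisfy all the hypotheses of Theorem \ref{thm:orbit}. In particular, each $N_i$ is a morphism of type $(-1,-1)$ of the mixed Hodge structure $(M,F_x)$.
\end{lemma}
\begin{proof}
For $s$ in an adapted frame of $F^p$, the section $z_i\partial_is-N_is$ lies in $F^{p-1}$. Evaluating at $x$ gives $N_iF_x^p\subset F_x^{p-1}$.

Consider the ray $z=(e^{-a_1t},\dots,e^{-a_rt},0,\dots,0)$. The frames give $F_x=g_tF_z$ with $g_t-1$ exponentially small in $t$, and by \eqref{eq:norm} this also holds in the Hodge norm at $z$. The period domain is open and homogeneous. So for $t\gg0$, the filtration $F_x$, placed in the fibre over $z$, is a polarized Hodge structure with norm comparable to $h$. In the flat trivialization it is $e^{tN}F_x$. Any two such rays stay at bounded $\omega_P$-distance, so a flat section has the same growth along both. By Theorem \ref{thm:orbit}(1), $W(N)$ is independent of the $a_i$. Every $N$ thus lowers $M$ by two, and by linearity so does each $N_i$.
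\end{proof}

\subsection{Variations on the strata}
For a set $I$ of components of $D$, let $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$, and let $D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j$. Let $\cV_I$ be the summand of $\cV^{\gee0}|_{D_I^\circ}$ on which the residues along all $D_i$, $i\in I$, are nilpotent. Locally it is modelled on
\[H_I=\bigoplus_{\alpha_i=0\text{ for all }i\in I}H_\alpha,\]
and it has Deligne lattices on $D_I$, described as before. The projection from $\cV^{\gee0}$ to $\cV_I$ is given by setting $z_i=0$ for $i\in I$. The members of an adapted frame of $F^p$ with $s_a(x)\in H_I$ restrict to an adapted frame of a subbundle $F^p\cV_I$. Put $N_I=\sum_{i\in I}N_i$ and $W=W(N_I)$; both are globally defined on $\cV_I$.

Omitting the terms with $i\in I$ from \eqref{eq:local} defines $\nabla$ and $Q$ locally on $\cV_I$, and Griffiths transversality holds by continuity. A change of coordinates alters $\nabla$ and $Q$ only by terms containing some $N_i$ with $i\in I$. Hence $\nabla\xi$ and $Q(\cdot,\xi)$ are intrinsic when these $N_i$ kill $\xi$. On $D_I^\circ$ we have $W=M$, so these $N_i$ act trivially on $\gr^W\cV_I$, which is therefore a flat bundle with a real structure.

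\begin{lemma}\label{lem:strata}
Let $m\ge0$ and $S_{I,m}=F^0\gr^W_m\cV_I$.
\begin{enumerate}
\item At every point of $D_I$ we have $F^{-m}\cap W_{-m-1}=0$ in $H_I$, and $N_I^m$ induces an isomorphism $F^0\gr_m^W\to F^{-m}\cap W_{-m}$.
\item The bundle $S_{I,m}$ is the piece $F^0$ of a real VHS on $D_I^\circ$ with $F^1=0$, polarized by $Q(\cdot,N_I^m\cdot)$.
\item The map $(F^0\cV_I\cap W_m)^{\lee0}\to S_{I,m}^{\lee0}$ of sheaves on $D_I$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:limit}, $H_I$ and the $W_k$ are mixed Hodge substructures of $(H,M,F_x)$, and $N_I^k\colon\gr_k^W\to\gr^W_{-k}$ is an isomorphism of type $(-k,-k)$ for $k\ge0$. As $F^1=0$, we get $F^{1-k}\gr^W_{-k}=0$, and (1) follows.

By Theorem \ref{thm:orbit}(2), the weights of $\gr_k^W$ are symmetric about $w+k$. Hodge symmetry then gives
\[\sum_p p\,\dim\gr_F^p\gr^W_k=\tfrac12(w+k)\dim\gr_k^W\]
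at every point of $D_I$. So for fixed $p_0\ll0$, the sum $\sum_{p\ge p_0}\dim(F^p\cap W_k)$ is locally constant on $D_I$. Its terms are upper semicontinuous, hence each is locally constant. In particular $\gr_m^W\cV_I$ is a VHS. Its primitive part contains $S_{I,m}$ by (1), so Theorem \ref{thm:orbit}(1) gives (2).

For (3), let $G$ have an adapted frame, and let $\pi$ be a constant linear map, compatible with the grading by $\alpha$, whose rank on $G$ at $x$ is the generic rank. After a constant change of frame, $\pi s_1(x),\dots,\pi s_k(x)$ are independent and the other $\pi s_a(x)$ vanish. Then $\pi s_1,\dots,\pi s_k$ is an adapted frame of $\pi G$. Subtracting $\cR$-combinations of $s_1,\dots,s_k$ from the other $s_a$ gives one of $G\cap\ker\pi$. Apply this to $F^0$ and $H_I\to H_I/W_m$, and then to $F^0\cap W_m$ and $W_m\to\gr^W_m$. We find an adapted frame of $S_{I,m}$ that lifts to part of an adapted frame of $F^0\cap W_m$.
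\end{proof}

\subsection{A complex of holomorphic forms}\label{sec:complex}
On $D_I^\circ$, each $N_i$ with $i\in I$ maps $F^{-m}\cap W_{-m}$ into $F^{-m-1}\cap W_{-m-2}=0$. The following definition is therefore independent of coordinates.

\begin{de}
Let $\cC_{I,m}$ be the space of forms $\xi\in H^0(D_I,\Omega^\bullet_{D_I}\otimes\cV_I^{\lee0})$ such that, over $D_I^\circ$, the form $\xi$ has values in $F^{-m}\cap W_{-m}$ and $\nabla\xi$ has values in $W_{-m-1}$.
\end{de}

Since $N_I^m\colon\gr^W_m\to\gr^W_{-m}$ is an isomorphism of flat bundles, Lemma \ref{lem:strata}(1) and (3) give an isomorphism
\begin{equation}\label{eq:lift}
N_I^m\colon\{\gamma\in H^0(D_I,\Omega^\bullet_{D_I}\otimes S_{I,m}^{\lee0})\mid\nabla\gamma=0\}\xrightarrow{\ \sim\ }\cC_{I,m}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\xi\in\cC_{I,m}$. Then $\nabla\xi\in\cC_{I,m+1}$, and for $j\notin I$ the pullback $\xi_j$ of $\xi$ to $D_{I\cup j}$ lies in $\cC_{I\cup j,m}$.
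\end{lemma}
\begin{proof}
Near a point of $D_{I\cup j}^\circ$, write $\xi=\sum_{-1<\alpha\le0}z_j^\alpha g_\alpha$, and let $\eta_\alpha$ be the pullback of the holomorphic form $g_\alpha$ to $z_j=0$. We have
\[\nabla\xi=\sum_\alpha z_j^\alpha\Big(dg_\alpha+\frac{dz_j}{z_j}\wedge(\alpha-N_j)g_\alpha\Big),\]
so $(\alpha-N_j)\eta_\alpha$ has values in $W_{-m-1}$. Take the least $\alpha$ with $\eta_\alpha\ne0$, if there is one. Then $\eta_\alpha$ is the limit as $z_j\to0$ of the part of $z_j^{-\alpha}\xi$ free of $dz_j$, so it has values in $F^{-m}\cap W_{-m}$. If $\alpha\ne0$, then $\alpha-N_j$ is invertible, and $\eta_\alpha$ has values in $F^{-m}\cap W_{-m-1}=0$. Thus only $\eta_0$ can be nonzero, and $\xi_j=\eta_0$ has values in $\cV_{I\cup j}$.

The class of $\eta_0$ in $\gr^W_{-m}$ is killed by $N_j$, so it lies in $M_{-m}$ by Theorem \ref{thm:orbit}(2). The morphism of mixed Hodge structures $W_{-m}\to\gr_{-m}^W$ maps $F^{-m}\cap M_{-m}$ onto $F^{-m}\cap M_{-m}$ by strictness, and it is injective on $F^{-m}$. Therefore $\eta_0$ has values in $F^{-m}\cap M_{-m}$. Since $M=W(N_{I\cup j})$, this is the first condition defining $\cC_{I\cup j,m}$, and it implies $N_j\eta_0=0$.

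The formula above now shows that $\nabla\xi$, as a form with coefficients in $\cV_I^{\lee0}$, has no pole along any $D_j$. It is closed, and has values in $F^{-m-1}\cap W_{-m-1}$ by transversality. So $\nabla\xi\in\cC_{I,m+1}$. Applying the preceding paragraph to $\nabla\xi$, we see that $\nabla\xi_j=(\nabla\xi)_j$ has values in $M_{-m-1}$, which is the second condition.
\end{proof}

\subsection{Duality on a single stratum}
We use the $L^2$ existence theorem in the following form \cite[Th\'eor\`eme 4.1]{Dem82}.

\begin{thm}[H\"ormander, Demailly]\label{thm:dbar}
Let $\omega$ be a K\"ahler form on an $n$-dimensional manifold that admits some complete K\"ahler metric. Let $G$ be a Hermitian holomorphic bundle whose curvature is at least $\omega\otimes\mathrm{id}$ in the sense of Nakano. Then for $q>0$, every $\db$-closed $L^2$ form of type $(n,q)$ with values in $G$ is $\db$ of an $L^2$ form.
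\end{thm}

\begin{prop}\label{prop:harm}
Let $(X,\omega_0)$ be compact K\"ahler, and let $\cH$ be the space of $\nabla$-closed elements of $H^0(X,\Omega_X^{n-q}\otimes S^{\lee0})$. Let $u$ range over the smooth $\db$-closed $(n,q)$-forms on $X$ with values in $S^{\lee0}$.
\begin{enumerate}
\item If $0\ne\gamma\in\cH$, then $\int_XQ(u,\gamma)\ne0$ for some $u$.
\item If $u$ is not $\db$-exact, then $\int_XQ(u,\gamma)\neq0$ for some $\gamma\in\cH$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), take $u=\omega_0^q\wedge\gamma$.

For (2), let $\sigma_i$ be the canonical section of $\cO_X(D_i)$, with a small smooth norm. For $A\gg0$,
\[\omega=A\omega_0+\ii\,\partial\db\sum_i\frac1{\log(-\log|\sigma_i|^2)}\]
is a complete K\"ahler form on $X\setminus D$, satisfies $\omega\ge\omega_0$, and has bounded potentials locally on $X$ (cf.\ \cite{Fuj12}). Consider the $S$-valued $(n,\bullet)$-forms $v$ such that $v$ and $\db v$ are $L^2$ for $h$ and $\omega$, locally on $X$. They form a fine resolution of $\omega_X\otimes S^{\lee0}$. This follows from Lemma \ref{lem:L2} and from Theorem \ref{thm:dbar} applied to $he^{-\varphi}$, with $\varphi$ a bounded local potential. The resolution contains the smooth Dolbeault resolution, because the $L^2$ norm of an $(n,q)$-form does not increase when the metric increases. So its global cohomology is $H^\bullet(X,\omega_X\otimes S^{\lee0})$. This is finite-dimensional, hence $\db$ has closed range, and the harmonic projection $u_0$ of $u$ is nonzero.

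Put $D''=\db+\theta$. Multiplication by $\theta$ kills $u_0$ for reasons of degree, and its adjoint kills $u_0$ because $F^1=0$. Hence $\Delta_{D''}u_0=0$. By Deligne's K\"ahler identities \cite[\S2]{Zuc79}, $\Delta_\nabla=2\Delta_{D''}$, and this operator commutes with multiplication by $\omega$. Write $u_0=\omega^q\wedge\gamma$ with $\gamma$ of type $(n-q,0)$. Then $\gamma$ is $L^2$ and $\Delta_\nabla\gamma=0$, so $\nabla\gamma=0$ by completeness. In particular $\gamma$ is holomorphic. Since $\omega\ge\omega_0$,
\[\Big|\int Q(\gamma,\gamma)\wedge\omega_0^q\Big|\le\Big|\int Q(\gamma,\gamma)\wedge\omega^q\Big|<\infty,\]
and Lemma \ref{lem:L2} gives $\gamma\in\cH$. Finally, $\int Q(u,\gamma)$ is a nonzero multiple of $(u,u_0)_{L^2}=\|u_0\|^2$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:J}.}
Put $\cK=\omega_X\otimes S^J$ and $\cE=\cV^J(-D)$. The exponents of $\cE$ lie in $[0,1)$ along $D_j$ for $j\in J$, and in $(0,1]$ otherwise. Let $\cA^{0,\bullet}$ be the Dolbeault complex of $X$, and let
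\[A^\bullet=\Gamma\big(X,\cA^{0,\bullet}\otimes\Omega_X^\bullet(\log D)\otimes\cE\big)\]
be the total complex, whose differential is the flat connection $\nabla$. It contains the Dolbeault complex of $\cK\subset\Omega^n_X(\log D)\otimes\cE$. In Steps 1--3 we prove that the induced map
\begin{equation}\label{eq:dR}
H^q(X,\cK)\to H^{n+q}(A^\bullet)=\mathbb H^{n+q}\big(X,\Omega^\bullet_X(\log D)\otimes\cE\big)
\end{equation}
is injective.

\medskip\noindent{\bf Step 1. Stokes' formula.}
For $I\subset J$ and $\beta\in A^\bullet$, let $\Res_I\beta$ be the coefficient of $\bigwedge_{i\in I}dz_i/z_i$ in $\beta$, pulled back to $D_I$ and projected to $\cV_I$. For $\xi\in\cC_{I,m}$ set
\[\langle\beta,\xi\rangle=\int_{D_I}Q(\Res_I\beta,\xi).\]
For some $\epsilon>0$, the coefficients of $\Res_I\beta$ are $O(\prod_{j\notin I}|z_j|^{-1})$ and those of $\xi$ are $O(\prod_{j\notin I}|z_j|^{\epsilon-1})$. So the integral converges absolutely by \eqref{eq:local}. We claim that
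\begin{equation}\label{eq:stokes}
\langle\nabla\beta,\xi\rangle=\langle\beta,\delta\xi\rangle,\qquad\text{where}\quad\delta\xi=\pm\nabla\xi+2\pi\ii\sum_{j\in J\setminus I}\pm\,\xi_j.
\end{equation}
The signs depend only on $I$, $j$ and the degree, and play no role.

We may assume that $\beta$ is supported in a chart. Put $b=\Res_I\beta$. Then $\Res_I\nabla\beta=\pm\nabla b$ modulo the images of the $N_i$, $i\in I$, and these images are orthogonal to $\xi$. Hence
\[dQ(b,\xi)=\pm Q(\Res_I\nabla\beta,\xi)\pm Q(b,\nabla\xi)\quad\text{on }D_I^\circ,\]
and both terms are integrable, the second by Lemma \ref{lem:key}. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Multiply by $\prod_{j\notin I}\chi(t_j-T)$, integrate by parts, and let $T\to\infty$. The $j$-th boundary term is the integral of
\[\chi'(t_j-T)\Big(\frac{dz_j}{z_j}+\frac{d\bar z_j}{\bar z_j}\Big)\wedge Q(b,\xi)\]
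times the other cutoffs. An integrable form multiplied by $\chi'(t_j-T)$ contributes nothing in the limit. The form $\frac{dz_j}{z_j}\wedge Q(b,\xi)$ is integrable, since $\frac{dz_j}{z_j}\wedge b$ is again logarithmic. In $\frac{d\bar z_j}{\bar z_j}\wedge Q(b,\xi)$, only the part of $\xi$ free of $dz_j$ contributes, and by Lemma \ref{lem:key} it differs from $\xi_j$ by terms divisible by a positive power of $z_j$. Likewise, the contributing part of $b$ is $\frac{dz_j}{z_j}\wedge\Res_jb$ up to terms with an additional factor $O(|z_j|^\epsilon)$; here $\Res_jb=0$ if $j\notin J$. Modulo integrable forms we are left with
\[\frac{d\bar z_j\wedge dz_j}{|z_j|^2}\wedge Q(\Res_jb,\xi_j).\]
The last factor does not depend on $t_j$, because $N_j\xi_j=0$. Integrating in $z_j$ gives $\pm2\pi\ii\,\langle\beta,\xi_j\rangle$ in the limit for $j\in J$, and $0$ for $j\notin J$. This proves \eqref{eq:stokes}.

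\medskip\noindent{\bf Step 2. The residue filtration.}
Choose a total order on the subsets of $J$ that refines inclusion. Order the pairs $\lambda=(I,m)$, with $0\le m\le\operatorname{rank}\cV$, lexicographically, and put
\[\cK_{\le\lambda}=\{u\in\cK\mid\Res_{I'}u=0\text{ for all }I'>I,\text{ and }\Res_Iu\text{ has values in }W_m\}.\]
Write $\cK_{<\lambda}$ for the preceding term, or $0$ if there is none. We claim that $\Res_I$ induces an isomorphism
\begin{equation}\label{eq:graded}
\cK_{\le\lambda}/\cK_{<\lambda}\simeq\omega_{D_I}\otimes S_{I,m}^{\lee0}.
\end{equation}
After trivializing $\omega_X(D)$, a local section of $\cK$ is $\sum g_ae_a$, where $e_a=z^{\alpha(a)}s_a$ is the basis of $S^J(-D)$ given by an adapted frame. Let $J_a=\{j\mid\alpha_j(a)=0\}\subset J$. The map $\Res_I$ kills the terms with $I\not\subset J_a$ and restricts the others to $D_I$. If the residues along all $I'>I$ vanish and $I\subset J_a$, then $g_a|_{D_I}$ is divisible by $\mu_a=\prod_{j\in J_a\setminus I}z_j$. Conversely, any multiple of $\mu_ae_a$ has zero residue along all $I'\not\subset I$. On $D_I$ the sections $\mu_ae_a$ have exponents in $(0,1]$, which the logarithmic poles shift to $(-1,0]$. So $\Res_I$ maps $\bigcap_{I'>I}\ker\Res_{I'}$ onto $\omega_{D_I}\otimes(F^0\cV_I)^{\lee0}$. Now \eqref{eq:graded} follows from $F^0\cap W_{-1}=0$ and Lemma \ref{lem:strata}(3).

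\medskip\noindent{\bf Step 3. Duality.}
Let $\cC=\bigoplus_\lambda\cC_\lambda$, with a $k$-form on $D_I$ placed in degree $\dim D_I-k$. This space is finite-dimensional. By Lemma \ref{lem:key}, $\delta$ maps $\cC_\lambda$ into $\bigoplus_{\mu>\lambda}\cC_\mu$ and lowers the degree by one.

For a coherent sheaf $\mathcal G$, write $A(\mathcal G)=\Gamma(X,\cA^{0,\bullet}\otimes_{\cO}\mathcal G)$. Smooth functions are flat over holomorphic ones \cite[Ch.~VI]{Mal66}, so this complex is exact in $\mathcal G$ and computes its cohomology. Since $Q(W_m,W_{-m-1})=0$, the complex $A(\cK_{\le\lambda})$ pairs to zero with $\cC_\mu$ for $\mu>\lambda$. Its pairing with $\cC_\lambda$ factors through the restriction map from $A(\cK_{\le\lambda}/\cK_{<\lambda})$ to the Dolbeault complex of $\omega_{D_I}\otimes S_{I,m}^{\lee0}$ on $D_I$, which is a surjective quasi-isomorphism. Under \eqref{eq:lift}, it becomes the pairing of Proposition \ref{prop:harm} for the VHS of Lemma \ref{lem:strata}(2).

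Applying Proposition \ref{prop:harm}(1) to the first nonzero component, we see that no nonzero element of $\cC$ pairs to zero with all of $A^\bullet$. Hence $\delta^2=0$ by \eqref{eq:stokes}, and the pairing is a morphism of complexes
\[\rho\colon A^{n+\bullet}\to\cC^\vee,\]
where $\cC^\vee$ is the antilinear dual of $\cC$. Filter $\cC^\vee$ by the annihilators of the spaces $\bigoplus_{\mu>\lambda}\cC_\mu$. The graded pieces are the $\cC_\lambda^\vee$, with zero differential. The restriction of $\rho$ to $A(\cK)$ respects the filtrations. On the cohomology of each graded piece it is surjective by Proposition \ref{prop:harm}(1) and injective by Proposition \ref{prop:harm}(2). Therefore the composite
\[H^q(X,\cK)\to H^{n+q}(A^\bullet)\to H^q(\cC^\vee)\]
is an isomorphism, and \eqref{eq:dR} is injective.

\medskip\noindent{\bf Step 4. Adding poles.}
This step is as in \cite[\S2]{EV}. Let $j\in J$, and let $E'\ge D_j$ be an effective divisor supported on $D$. On the quotient complex $\Omega_X^\bullet(\log D)\otimes\cE(E')|_{D_j}$, contraction with $z_j\partial_j$ is a local homotopy from $\Res_{D_j}\nabla$ to zero. The residue has negative eigenvalues, so this complex is acyclic. By induction,
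\[\Omega^\bullet_X(\log D)\otimes\cE\to\Omega_X^\bullet(\log D)\otimes\cE(E)\]
is a quasi-isomorphism. The composite of \eqref{eq:dR} with the induced isomorphism is injective and factors through $H^q(X,\cK(E))$.\qed

\bigskip\noindent{\bf Proof of Theorem \ref{thm:main}.}
Write $D'=\sum a_iD_i$. Give $\cL$ the logarithmic connection for which the canonical section of $\cL^\ell\simeq\cO_X(D')$ is flat. It has finite monodromy and residue $-a_i/\ell$ along $D_i$. Over $X\setminus D$, the bundle $\cL\oplus\cL^{-1}$ underlies a polarized real VHS of type $(0,0)$. We apply Theorem \ref{thm:J} to $V\otimes(\cL\oplus\cL^{-1})$; the conclusion passes to each of the two summands.

In case (1), take $J=\{i\mid a_i>0\}$. By hypothesis, the exponents of $\cV^{\lee0}\otimes\cL$ lie in $[-1,0)$ for $i\in J$, and in $(-1,0]$ otherwise. So this lattice is $(\cV\otimes\cL)^J$. In case (2), all exponents of $\cV^{\gee-D}\otimes\cL^{-1}$ lie in $[-1,0)$, so it is $(\cV\otimes\cL^{-1})^J$ with $J$ the set of all components.\qed

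\section{Application to $\R$-divisors}
Wu deduces vanishing and injectivity for nef and big $\R$-divisors from the main theorem. They also follow directly from Lemma \ref{lem:L2}, by the Nadel-type argument used in \cite{SZ21}. We include it for completeness.

\begin{thm}[\cite{Wu22}]
Let $X$ be projective, $L$ a divisor, and $B$ an $\R$-divisor supported on $D$ such that $L-B$ is nef and big. Then $H^q(X,S^{\lee B}\otimes\omega_X(L))=0$ for $q>0$. Consequently
\[H^q(X,S^{\lee B}\otimes\omega_X(L))\to H^q(X,S^{\lee B}\otimes\omega_X(L+E))\]
is injective for every effective divisor $E$ and every $q$.
\end{thm}
\begin{proof}
There is an effective $\R$-divisor $Z$ such that $L-B-\epsilon Z$ is ample for $0<\epsilon\le1$. Let $f_B$ and $f_Z$ be local equations, with real exponents. Then $\cO_X(L)$ has a metric, locally a smooth positive multiple of $|f_B|^{-2}|f_Z|^{-2\epsilon}$, whose curvature on $U=X\setminus(D\cup\supp Z)$ is the restriction of a K\"ahler form $\omega_0$ on $X$. Take $\epsilon$ small. By Lemma \ref{lem:L2} and H\"older's inequality, the holomorphic sections of $S\otimes\omega_X(L)$ over $U$ that are $L^2$ locally on $X$ form the sheaf $S^{\lee B}\otimes\omega_X(L)$. The manifold $U$ admits a complete K\"ahler metric, and so does its intersection with any polydisk. Theorem \ref{thm:dbar}, applied locally, shows that the $L^2$ Dolbeault complex for $\omega_0$ is a fine resolution of this sheaf. Applied on $U$, it gives the vanishing. Injectivity for $q=0$ is clear.
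\end{proof}

\end{document}
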